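\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\title{On the deformations of spherical CR uniformisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\Sph}{\mathbf S^{3}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
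\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study the deformations of a spherical CR uniformisation $\Omega/\Gamma$ of a $3$-manifold $M$.
Our main result is that, when $\Gamma$ is convex cocompact, every representation of $\pi_1(M)$ in
$\PU(2,1)$ close to the holonomy factors through $\Gamma$. It follows that on a closed $3$-manifold
the convex cocompact uniformisations form an open and closed set of spherical CR structures, and that
a closed $3$-manifold bounds only finitely many convex cocompact complex hyperbolic surfaces up to
homotopy equivalence. A version with cusps gives a criterion for $\Gamma$ to define a component of
the $\SL(3,\C)$-character variety of $M$. It contains the theorem of Guilloux and Will on the
Whitehead link.
\end{abstract}

\section{Introduction}

Let $M$ be a connected $3$-manifold, with fundamental group $\pi$. A \emph{spherical CR structure}
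on $M$ is an atlas with charts in the sphere $\Sph=\partial\HdC$ and transition maps in
$G=\PU(2,1)$. The most geometric ones are the \emph{uniformisations}, for which $M$ is the quotient
$\Omega/\Gamma$ of the domain of discontinuity of a discrete group $\Gamma\subset G$. The manifold $M$
is then the boundary at infinity of the complex hyperbolic surface $X=\HdC/\Gamma$. Schwartz
uniformised in this way the Whitehead link complement and many closed hyperbolic manifolds
\cite{S,Schbook}. Further examples are due to Deraux and Falbel \cite{DF8}, Parker and Will \cite{PW},
Acosta \cite{Aco}, and Ma and Xie \cite{MX}, among others.

The holonomy $\rho:\pi\to\Gamma$ of a uniformisation is onto, and its kernel $K=\pi_1(\Omega)$ is
usually very large. Thus $\Hom(\Gamma,G)$ is the subset of $\Hom(\pi,G)$ defined by many additional
equations. The geometric structure on $X$ is deformed by moving in the smaller space, and the one on
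$M$ by moving in the larger space. It is natural to ask whether these two deformation problems are in
fact the same.

Guilloux and Will \cite{GW} answered this for the Parker--Will uniformisation of the Whitehead link
complement, where $\Gamma=\Z_3*\Z_3$. By computing the kernel of a $48\times48$ matrix, they proved
that the characters of $\Gamma$ near $\rho$ fill out a whole component of the $\SL(3,\C)$-character
variety of $\pi$. The deformations of uniformisations obtained by Deraux \cite{Der} and Acosta
\cite{Aco} are also specific to given examples, and rely on explicit fundamental domains. For circle
bundles over surfaces, see Cheng and Tsai \cite{CT}. Our goal is to treat all uniformisations at once.

Throughout the paper, \emph{the group $\Gamma$ of a uniformisation is required to be geometrically
finite with cyclic cusps} (see Definition \ref{df:unif}). For closed $M$, this means that $\Gamma$ is
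convex cocompact. If $M$ has $k$ cusps, the $i$-th peripheral subgroup of $\pi$ is mapped by $\rho$
onto a cyclic group $\la\gamma_i\ra$, and we denote by $\mu_i$ a generator of the kernel of this map.
Our main result is the following.

\begin{theo}\label{thm:main}
Let $\rho:\pi\to\Gamma$ be the holonomy of a uniformisation of $M$. Every representation of $\pi$ in
$\PU(2,1)$ which is close enough to $\rho$ and trivial on $\mu_1,\ldots,\mu_k$ factors through
$\Gamma$. In particular, if $M$ is closed, every representation close enough to $\rho$ factors through
$\Gamma$.
\end{theo}

No smoothness of the representation varieties is assumed. The analogous statement for flat conformal
structures on $3$-manifolds is false (Remark \ref{rem:conformal}). Theorem \ref{thm:main} has two
global consequences for closed manifolds.

\begin{theo}\label{thm:clopen}
Let $M$ be closed. The uniformisations form an open and closed subset of the space of spherical CR
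structures on $M$. In particular, any continuous deformation of a uniformisation, however large,
consists of uniformisations.
\end{theo}

The deformed structures therefore all bound complex surfaces. This is in contrast with general CR
deformations in dimension three, which are typically not embeddable \cite{BE}.

\begin{theo}\label{thm:finite}
Let $M$ be closed. Only finitely many normal subgroups of $\pi$ are kernels of holonomies of
uniformisations of $M$. Consequently, the convex cocompact complex hyperbolic surfaces with boundary
at infinity $M$ fall into finitely many homotopy types relative to $M$. In particular their
fundamental groups, Euler characteristics and signatures take finitely many values.
\end{theo}

Our last result explains the phenomenon found by Guilloux and Will. Near $\rho$, the traces of the
$\gamma_i^{\pm1}$ are defined by means of a continuous choice of lifts to $\SL(3,\C)$.

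\begin{theo}\label{thm:component}
Let $\rho:\pi\to\Gamma$ be the holonomy of a uniformisation of $M$. Assume that $\rho$ is a smooth
point of the scheme $\Hom(\Gamma,\PGL(3,\C))$, and that the $2k$ functions $\tr\,\gamma_i^{\pm1}$ on
this scheme have independent differentials at $\rho$. Then $\Hom(\Gamma,\PGL(3,\C))$ and
$\Hom(\pi,\PGL(3,\C))$ coincide near $\rho$. If $\rho$ is irreducible, the component of the character
variety of $\Gamma$ through $[\rho]$ is thus a component of the character variety of $\pi$. The same
holds for $\SL(3,\C)$ if $\Gamma$ lifts.
\end{theo}

The proof of Theorem \ref{thm:main} is in two steps. Let $\g=\mathfrak{su}(2,1)$.
\begin{itemize}
\item We show that the intersection form on $H^2_c(X;\g)$ is \emph{positive definite} (Proposition
\ref{pr:definite}). This is the heart of the paper. Both the wedge product of $2$-forms and the
Killing form are indefinite, but on $L^2$ harmonic forms their signs cancel.
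\item If a family of representations of $\pi$ does not factor through $\Gamma$, the first
obstruction is a non-zero class in $H^2_c(X;\g)$. A Chern--Weil computation shows that its square
vanishes, which is a contradiction.
\end{itemize}

The tools are classical: the Weitzenb\"ock formula of Matsushima and Murakami \cite{MM}, Kostant's
theorem \cite{Kos}, and the principle that an instanton of charge zero is flat. The idea that a
positivity statement should govern the problem comes from the study of Einstein metrics with CR
boundary, by Biquard \cite{Biq}, Biquard and Herzlich \cite{BH} and Rollin \cite{Rol}, and from the
second variation of the Burns--Epstein invariant of the sphere, computed by Cheng and Lee \cite{CL}.
Proposition \ref{pr:definite} may be viewed as a linearisation of the Miyaoka--Yau inequality of that
theory, which may well provide another route to the openness in Theorem \ref{thm:clopen}. We do not
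know of a place where this consequence is drawn, and we use neither Einstein metrics nor
Seiberg--Witten theory.

\medskip

The paper is organised as follows. Section \ref{s:geom} describes the topology of a uniformisation
and states Proposition \ref{pr:definite}. In Section \ref{s:rep} we derive the four theorems from this
proposition, which is proved in Section \ref{s:harmonic}. In Section \ref{s:whitehead} we come back to
the Whitehead link and comment on the hypotheses.

\section{Complex hyperbolic geometry of a uniformisation}\label{s:geom}

\subsection{Generalities}

For a discrete subgroup $\Gamma$ of $G$ with domain of discontinuity $\Omega\subset\Sph$, we write
$$X=\HdC/\Gamma,\qquad \overline X=(\HdC\cup\Omega)/\Gamma.$$

\begin{defi}\label{df:unif}
A \emph{uniformisation} of $M$ is a diffeomorphism from $M$ onto $\Omega/\Gamma$, where
\begin{enumerate}
\item $\Omega$ is connected and $\Gamma$ acts freely on it;
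\item $\Gamma$ is geometrically finite \cite{Bow}, and the stabiliser of each parabolic fixed point
is infinite cyclic.
\end{enumerate}
\end{defi}

The group $\Gamma$ may have torsion. It has no parabolic element exactly when $\overline X$ is compact,
that is, when $\Gamma$ is convex cocompact. In that case the connectedness of $\Omega$ is automatic
\cite{Kap}, so every convex cocompact complex hyperbolic surface with non-empty boundary gives a
uniformisation of its boundary.

\subsection{Filling the cusps}\label{ss:cusps}

By geometric finiteness, $\overline X$ has finitely many ends, and each is modelled on the end of
$(\HdC\cup\Sph\setminus\{p\})/\la\gamma\ra$, for a parabolic map $\gamma$ with fixed point $p$. In
horospherical coordinates, one sees that this quotient is the product of a circle by a closed
half-space of $\R^3$. Each end of $\overline X$ therefore has a neighbourhood, called a \emph{cusp
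region}, diffeomorphic to $\mathbf S^1\times D^2\times[0,\infty)$. It meets $M$ along
$\mathbf S^1\times\partial D^2\times[0,\infty)$, and the curve $\partial D^2$ represents the
corresponding $\mu_i$.

Let $\widehat M$ be the closed manifold obtained from $M$ by Dehn filling along
$\mu_1,\ldots,\mu_k$. Its fundamental group $\widehat\pi$ is the quotient of $\pi$ by the relations
$\mu_i=1$, and $\rho$ factors through it. When $\Gamma$ is torsion-free, cutting off the cusp regions
from $\overline X$ leaves a compact oriented aspherical $4$-manifold $Z$ such that
$$\partial Z=\widehat M,\qquad \pi_1(Z)=\Gamma,\qquad \mathrm{int}(Z)\simeq X.$$
If $M$ is closed, then $\widehat M=M$ and $Z=\overline X$.

\begin{rem}\label{rem:torsion}
By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. It uniformises
the finite cover of $M$ with fundamental group $\pi'=\rho^{-1}(\Gamma')$. The kernel $K$ is unchanged,
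and the curves $\mu'_j$ of this cover are conjugate in $\pi$ to the $\mu_i^{\pm1}$. Therefore, to prove
that a representation or a cocycle of $\pi$ which is trivial on the $\mu_i$ is trivial on $K$, we may
restrict it to $\pi'$ and assume that $\Gamma$ is torsion-free.
\end{rem}

\subsection{The intersection form}

Assume that $\Gamma$ is torsion-free. We still denote by $\g$ the flat bundle over $\overline X$
defined by the adjoint action, and by $d$ the differential on $\g$-valued forms. Set
$B(u,v)=\tr(uv)$ for $u,v\in\g$, and give $X$ its complex orientation. For $\g$-valued $2$-forms, we write
$$Q(\beta,\omega)=\int_X B(\beta\wedge\omega)$$
whenever the integral converges. By Poincar\'e duality, $Q$ induces a perfect pairing between
$H^2_c(X;\g)$ and $H^2(X;\g)$. It also induces a symmetric bilinear form on
$H^2_c(X;\g)=H^2(Z,\widehat M;\g)$. Everything rests on the following statement.

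\begin{prop}\label{pr:definite}
Let $\Gamma$ be torsion-free and geometrically finite with cyclic cusps. Then $Q$ is positive definite
on $H^2_c(X;\g)$.
\end{prop}

Its proof is deferred to Section \ref{s:harmonic}. We first draw the consequences.

\section{The representation variety}\label{s:rep}

\subsection{The Zariski tangent space}

\begin{prop}\label{pr:tangent}
For any uniformisation, $Z^1(\Gamma,\g)=Z^1(\widehat\pi,\g)$.
\end{prop}

\begin{proof}
We must show that a cocycle of $\widehat\pi$ vanishes on the kernel of $\widehat\pi\to\Gamma$. By
Remark \ref{rem:torsion} we may assume that $\Gamma$ is torsion-free. Consider the exact sequence
$$H^1(Z;\g)\longrightarrow H^1(\widehat M;\g)\longrightarrow H^2(Z,\widehat M;\g)\longrightarrow H^2(Z;\g).$$
A class in the kernel of the last map has square zero, so this map is injective by Proposition
\ref{pr:definite}. Hence the first map is onto. Since coboundaries of $\widehat\pi$ come from
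$\Gamma$, so do all cocycles.
\end{proof}

Equality of tangent spaces is not enough to prove Theorem \ref{thm:main} at a singular point. We will
use the definiteness of $Q$ a second time, together with the following standard lemma.

\begin{lem}\label{lem:gauge}
Let a group $\Lambda$ act properly discontinuously and cocompactly on a manifold $Y$, possibly with
boundary, and let $\rho\in\Hom(\Lambda,G)$. For $\sigma\in\Hom(\Lambda,G)$ close to $\rho$, there is a
smooth map $\Phi_\sigma:Y\to G$, depending smoothly on $\sigma$, such that $\Phi_\rho=1$ and
\begin{equation}\label{eq:equiv}
\Phi_\sigma(\gamma y)=\sigma(\gamma)\,\Phi_\sigma(y)\,\rho(\gamma)^{-1}
\qquad(\gamma\in\Lambda,\ y\in Y).
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth function $\varphi\geq0$ with compact support such that
$\sum_\gamma\varphi(\gamma^{-1}y)=1$. For $y$ in a compact set, finitely many $\gamma$ contribute to
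this sum, and the elements $\sigma(\gamma)\rho(\gamma)^{-1}$ are close to $1$. Let $\Phi_\sigma(y)$
be the unique $g$ close to them such that
$\sum_\gamma\varphi(\gamma^{-1}y)\log\bigl(g^{-1}\sigma(\gamma)\rho(\gamma)^{-1}\bigr)=0$.
This barycentre commutes with left and right translations, so it extends to $Y$ and satisfies
\eqref{eq:equiv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Remark \ref{rem:torsion} we may assume that $\Gamma$ is torsion-free. In this subsection, $K$
denotes the kernel of $\widehat\pi\to\Gamma$. Through the adjoint representation,
$\Hom(\widehat\pi,G)$ is a semi-algebraic set, in which $\Hom(\Gamma,G)$ is defined by polynomial
equations. If the theorem fails, the curve selection lemma \cite{BCR} provides an analytic arc
$(\rho_t)$ in $\Hom(\widehat\pi,G)$ such that $\rho_0=\rho$ and $\rho_t$ is non-trivial on $K$ for
small $t>0$. Let $m\geq1$ be the largest integer such that
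\begin{equation}\label{eq:order}
\rho_t(\kappa)=1+O(t^m)\quad\mbox{for all }\kappa\in K.
\end{equation}
We are going to prove that \eqref{eq:order} holds for $m+1$, a contradiction.

Let $G_m$ be the Lie group of smooth curves in $G$ taken modulo $t^m$, and let $N_m$ be the kernel of
the evaluation at $t=0$. The group $N_m$ is nilpotent and contractible. By \eqref{eq:order}, the arc
$\rho_t$ defines a homomorphism from $\Gamma$ to $G_m$. Let $Y_0$ and $Y$ be the universal covers of
$\widehat M$ and $Z$, so that $\partial Y=Y_0/K$.

\medskip\noindent\emph{A family of connections on $Z$.}
Apply Lemma \ref{lem:gauge} to the action of $\widehat\pi$ on $Y_0$, and write
$\Phi_t=\Phi_{\rho_t}$. By \eqref{eq:equiv}, the form $b_t=\Phi_t^{-1}d\Phi_t$ descends to a
$\g$-valued $1$-form on $\widehat M$. It satisfies $b_0=0$ and $db_t+\frac12[b_t,b_t]=0$. We pull
$\Phi_t$ and $b_t$ back to a collar of the boundary.

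Modulo $t^m$, the map $\Phi_t$ is $K$-invariant and takes its values in $N_m$. It is thus a section,
over the collar, of the bundle over $Z$ with fibre $N_m$ defined by the action
$\gamma\cdot n=\rho_t(\gamma)n\rho(\gamma)^{-1}$ of $\Gamma$. The fibre being contractible, this
section extends to $Z$, after shrinking the collar. We obtain an equivariant map $\Psi:Y\to N_m$.
The form $a_t=\Psi^{-1}d\Psi$ is a polynomial in $t$ of degree less than $m$, without constant term,
whose coefficients are $\g$-valued $1$-forms on $Z$. It satisfies
$$da_t+\tfrac12[a_t,a_t]=O(t^m)\mbox{ on }Z,\qquad b_t-a_t=O(t^m)\mbox{ on the collar}.$$
Let $\chi$ be a function supported in the collar and equal to $1$ near $\widehat M$, and set
$$A_t=a_t+\chi\,(b_t-a_t),\qquad F_t=dA_t+\tfrac12[A_t,A_t].$$
Then $A_0=0$, the curvature $F_t$ vanishes on a fixed neighbourhood of $\widehat M$, and
$$F_t=t^m\beta+O(t^{m+1})$$
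for some $2$-form $\beta$ with compact support in the interior of $Z$. The term of order $m$ in the
Bianchi identity $dF_t+[A_t,F_t]=0$ is $d\beta=0$.

\medskip\noindent\emph{The obstruction vanishes.}
By the Bianchi identity and Stokes' formula,
$$\frac{d}{dt}\int_Z B(F_t\wedge F_t)=2\int_Z d\,B(\dot A_t\wedge F_t)
=2\int_{\widehat M}B(\dot A_t\wedge F_t)=0.$$
As $F_0=0$, the integral $\int_Z B(F_t\wedge F_t)$ is zero for all $t$. Its term of order $2m$ is
$Q(\beta,\beta)$. By Proposition \ref{pr:definite}, we get $\beta=d\eta$, where $\eta$ has compact
support in the interior of $Z$.

The curvature of $A_t-t^m\eta$ is $O(t^{m+1})$. Since $Y$ is simply connected, there is a map
$\Psi':Y\to G_{m+1}$ such that $\Psi'^{-1}d\Psi'=A_t-t^m\eta$ modulo $t^{m+1}$. Along the boundary
this form is $b_t$. On the connected manifold $Y_0$, the map $\Phi_t$ modulo $t^{m+1}$ is therefore a
constant left translate of the pull-back of $\Psi'$, and so it is $K$-invariant. By \eqref{eq:equiv},
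this means that $\rho_t(\kappa)=1+O(t^{m+1})$ for all $\kappa\in K$. \qed

\subsection{Finiteness: proof of Theorem \ref{thm:finite}}

The semi-algebraic set $\Hom(\pi,G)$ is a finite disjoint union of connected real analytic
submanifolds \cite{BCR}. For such a submanifold $\Sigma$, let
$$K_\Sigma=\bigcap_{\sigma\in\Sigma}\ker\sigma.$$
Suppose that $\Sigma$ contains the holonomy $\rho$ of a uniformisation. Clearly
$K_\Sigma\subset\ker\rho$. Conversely, let $\kappa\in\ker\rho$. By Theorem \ref{thm:main}, the analytic
map $\sigma\mapsto\sigma(\kappa)$ is equal to $1$ on a neighbourhood of $\rho$ in $\Sigma$, hence on
all of $\Sigma$. Thus $\ker\rho=K_\Sigma$, and there are finitely many possible kernels.

If two torsion-free groups uniformise $M$ with the same kernel $K$, the two compact manifolds
$\overline X$ are classifying spaces for $\pi/K$, and the two inclusions of $M$ induce the same
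homomorphism $\pi\to\pi/K$. There is therefore a homotopy equivalence between them which is the
identity on $M$. \qed

\subsection{Deforming the structure: proof of Theorem \ref{thm:clopen}}

We describe a spherical CR structure by a developing map $D:\widetilde M\to\Sph$, and use the topology
of smooth convergence on compact sets. We recall the Ehresmann--Thurston principle \cite{CEG}: the
holonomy depends continuously on $D$, and two developing maps which have the same holonomy and are both
close enough to a given one differ by an isotopy of $M$.

\medskip\noindent\emph{Openness.}
Let $M=\Omega/\Gamma$ be a uniformisation, and let $\sigma$ be the holonomy of a nearby structure. By
Theorem \ref{thm:main}, $\sigma$ is a representation of $\Gamma$ close to the inclusion. Apply Lemma
\ref{lem:gauge} to the action of $\Gamma$ on $Y=\HdC\cup\Omega$, and set
$$D_\sigma(y)=\Phi_\sigma(y)\cdot y.$$
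This map from $Y$ to the closed ball is $\sigma$-equivariant, and sends interior to interior and
boundary to boundary. It is close to the inclusion on a compact fundamental set, so it is a local
diffeomorphism.

The metric on $\HdC$ obtained by pulling back the complex hyperbolic metric by $D_\sigma$ is complete.
Indeed, every point of $Y$ has neighbourhoods $U'\subset U$ such that $D_\sigma$ is a diffeomorphism on
$U$, and $D_\sigma(U)$ contains the balls of some fixed radius centred at the interior points of
$D_\sigma(U')$. By cocompactness this radius can be chosen uniformly. Hence $D_\sigma$ is a covering
of $\HdC$, and so a diffeomorphism of $\HdC$. Being a local diffeomorphism which is injective on a
dense open set, $D_\sigma$ is injective on $Y$.

It follows that $\sigma$ is discrete and faithful on $\Gamma$, and acts properly on $D_\sigma(Y)$.
If $\Omega_\sigma$ is the domain of discontinuity of $\sigma(\Gamma)$, the compact set
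$D_\sigma(Y)/\sigma(\Gamma)$ is open in the connected space
$(\HdC\cup\Omega_\sigma)/\sigma(\Gamma)$, so the two are equal. The restriction of $D_\sigma$ to
$\Omega$ thus defines a uniformisation of $M$ with holonomy $\sigma$, close to the original one. By the
Ehresmann--Thurston principle, it is isotopic to the nearby structure we started from.

\medskip\noindent\emph{Closedness.}
Let $D_n$ be developing maps of uniformisations, converging to a developing map $D$ with holonomy
$\sigma$. By Theorem \ref{thm:finite}, we may assume that their holonomies have the same kernel $K$.
Set $\Gamma=\pi/K$. Then $\sigma$ factors through $\Gamma$, and $D$ descends to $\widetilde M/K$. On
this manifold the $D_n$ are injective. So is $D$, since it is a local diffeomorphism and the
convergence is $C^1$. The group $\Gamma$ therefore acts through $\sigma$ freely and properly
discontinuously on the open set $U=D(\widetilde M)$, with quotient $M$. Hence $\sigma$ is discrete and
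faithful on $\Gamma$, and $U$ is contained in its domain of discontinuity $\Omega_\sigma$.

Let $\Gamma'\subset\Gamma$ be torsion-free of finite index. The connected oriented $4$-manifold
$W=(\HdC\cup\Omega_\sigma)/\sigma(\Gamma')$ is a classifying space for $\Gamma'$, and
$M'=U/\sigma(\Gamma')$ is a compact component of its boundary. The class of $M'$ in
$H_3(W)=H_3(\Gamma')$ depends only on the homomorphism $\pi_1(M')\to\Gamma'$. It vanishes, because
$M'$ bounds the compact classifying space for $\Gamma'$ given by any one of the $D_n$. If $W$ were not
compact, or had another boundary component, a proper ray or arc starting from $M'$ would have
intersection number $\pm1$ with this class. So $W$ is compact and $\Omega_\sigma=U$. This means that
$D$ is a uniformisation. \qed

\subsection{Components: proof of Theorem \ref{thm:component}}

All cohomology groups here have coefficients in $\g\otimes\C=\mathfrak{sl}(3,\C)$. Let
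$V_1,\ldots,V_k$ be the solid tori of the filling $\widehat M$. The holonomy of the core of $V_i$ is
$\gamma_i$. Up to sign, the differentials of $\tr\,\gamma_i^{\pm1}$ are the linear forms
$u\mapsto\tr\bigl(u(\gamma_i)\gamma_i^{\pm1}\bigr)$ on cocycles, and they factor through $H^1(V_i)$.
Since they are independent, the matrices $1,\gamma_i,\gamma_i^{-1}$ are linearly independent. The
centraliser of $\gamma_i$ in $\mathfrak{sl}(3,\C)$ is then two-dimensional, and so is $H^1(V_i)$. The
hypothesis now says that the restriction map $H^1(\Gamma)\to\bigoplus_iH^1(V_i)$ is onto. A fortiori,
so is $H^1(\widehat M)\to\bigoplus_iH^1(V_i)$. By Poincar\'e--Lefschetz duality, the transpose of the
latter is the last map in the exact sequence
$$H^1(\widehat M)\longrightarrow H^1(M)\longrightarrow\bigoplus_iH^2(V_i,\partial V_i)
\longrightarrow H^2(\widehat M).$$
This last map is thus injective, and the first one is onto. Together with Proposition
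\ref{pr:tangent}, this shows that $\pi$ and $\Gamma$ have the same cocycles.

So $\Hom(\pi,\PGL(3,\C))$ contains the closed subscheme $\Hom(\Gamma,\PGL(3,\C))$, which is smooth at
$\rho$, and its Zariski tangent space at $\rho$ is that of this subscheme. The two therefore coincide
near $\rho$. Over the open set of irreducible characters, the fibres of the map to the character
variety are the conjugacy classes, which gives the statement on components. Finally, representation
schemes in $\SL(3,\C)$ and in $\PGL(3,\C)$ are locally isomorphic. \qed

\section{Harmonic forms and the intersection form}\label{s:harmonic}

We now prove Proposition \ref{pr:definite}. We first show that $Q$ is positive on $L^2$ harmonic
forms, and then that these forms detect all of $H^2_c(X;\g)$.

\subsection{The sign of a harmonic form}

Each point $x\in\HdC$ defines a Cartan decomposition $\g=\gk\oplus\gp$, where $\gp$ is identified with
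the tangent space at $x$. We denote by $\la\cdot,\cdot\ra$ the scalar product equal to $B$ on $\gp$ and
to $-B$ on $\gk$, the two factors being orthogonal. This defines the Riemannian metric of $X$, and a
metric on the bundle $\g$. The flat differential splits as $d=d^\nabla+\Theta$. Here $\nabla$ is
induced by the Levi-Civita connection, and in an orthonormal frame $(e_j)$ of $\gp$,
$$d^\nabla=\sum_j e^j\wedge\nabla_{e_j},\qquad \Theta=\sum_j e^j\wedge\ad(e_j).$$
The operators $\ad(e_j)$ are symmetric, and the tensor $\Theta$ is parallel. The formal adjoints are
$(d^{\nabla})^*=-\sum_j\iota_{e_j}\nabla_{e_j}$ and $\Theta^*=\sum_j\iota_{e_j}\ad(e_j)$. Hence
$$d^\nabla\Theta^*+\Theta^*d^\nabla=\sum_j\ad(e_j)\nabla_{e_j}
=-\bigl((d^\nabla)^*\Theta+\Theta(d^\nabla)^*\bigr).$$
For a form $\phi$ with compact support, the cross terms therefore cancel in the following expansion,
which is the formula of Matsushima and Murakami \cite{MM}:
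\begin{equation}\label{eq:MM}
\|d\phi\|^2+\|d^*\phi\|^2=\|d^\nabla\phi\|^2+\|(d^\nabla)^*\phi\|^2+\|\Theta\phi\|^2+\|\Theta^*\phi\|^2.
\end{equation}

Let $\Lambda^+$ and $\Lambda^-$ be the spaces of self-dual and anti-self-dual $2$-forms on $\gp$.

\begin{lem}\label{lem:algebra}
If $\phi\in\Lambda^2\gp^*\otimes\g$ satisfies $\Theta\phi=0$ and $\Theta^*\phi=0$, then
$$\phi\in(\Lambda^+\otimes\gp)\oplus(\Lambda^-\otimes\gk).$$
\end{lem}

\begin{proof}
The operator $\Theta$ exchanges $\gk$ and $\gp$, and $\Theta^*=\pm*\Theta*$. The space of solutions is
therefore the sum of its intersections with the four spaces $\Lambda^\pm\otimes\gk$ and
$\Lambda^\pm\otimes\gp$. It suffices to show that $\Theta^*$ is injective on $\Lambda^+\otimes\gk$ and
on $\Lambda^-\otimes\gp$.

We identify $2$-forms with skew-symmetric endomorphisms of $\gp\simeq\R^4$. Then $\Lambda^+$ and
$\Lambda^-$ have bases $(I_1,I_2,I_3)$ and $(S_1,S_2,S_3)$, each satisfying the quaternion relations,
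where $I_1$ is the complex structure. The $I_a$ commute with the $S_b$, and the sixteen endomorphisms
$1$, $I_a$, $S_b$, $S_bI_a$ form a basis of $\mathrm{End}(\gp)$. The action on $\gp$ identifies $\gk$
with $\mathfrak u(2)=\R I_1\oplus\Lambda^-$. For a skew-symmetric endomorphism $S$ and $\xi\in\g$,
$$\Theta^*(S\otimes\xi)(v)=\sum_j\la Se_j,v\ra\,[e_j,\xi]=-[Sv,\xi].$$

Let $\phi=\sum_aI_a\otimes A_a$, where $A_a=c_aI_1+A'_a$ and $A'_a\in\Lambda^-$. Then $\Theta^*\phi$ is
the endomorphism
$$\sum_aA_aI_a=-c_1+c_2I_3-c_3I_2+\sum_aA'_aI_a.$$
It vanishes only if all the $c_a$ and $A'_a$ do.

Now let $\phi=\sum_bS_b\otimes v_b$, with $v_b\in\gp$, and assume that $\Theta^*\phi=0$. For all
$A\in\gk$ and $v\in\gp$,
$$0=\sum_bB\bigl(A,[S_bv,v_b]\bigr)=\sum_b\la AS_bv,v_b\ra=\Bigl\la v,\sum_bS_bAv_b\Bigr\ra.$$
The choice $A=I_1$ gives $\sum_bS_bv_b=0$. The choice $A=S_c$ then gives
$$0=\sum_bS_bS_cv_b=-S_c\sum_bS_bv_b-2v_c=-2v_c.\qedhere$$
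\end{proof}

\begin{prop}\label{pr:harmonic}
Let $h$ be a smooth $\g$-valued $2$-form on $X$ which is closed, coclosed and $L^2$. Then
$Q(h,h)=\|h\|^2$.
\end{prop}

\begin{proof}
As $X$ is complete, there are compactly supported functions $0\leq\chi_n\leq1$ converging to $1$
pointwise, such that $\sup|d\chi_n|\to0$. For $\phi=\chi_nh$, the left-hand side of \eqref{eq:MM} tends
to $0$. So $\Theta h=0$ and $\Theta^*h=0$, and Lemma \ref{lem:algebra} applies at every point. The
wedge product is positive on $\Lambda^+$ and negative on $\Lambda^-$, while $B$ is positive on $\gp$
and negative on $\gk$. Hence $B(h\wedge h)=|h|^2\,\mathrm{vol}$.
\end{proof}

\subsection{Square integrable representatives}

\begin{prop}\label{pr:L2}
Every class in $H^2(X;\g)$ is represented by a closed $L^2$ form.
\end{prop}

A $2$-form which is smooth up to the boundary is in general not $L^2$, because flat sections of $\g$
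grow. We will correct it by an exact form, using the structure of $\g$ at infinity.

Let $\g=\g_{-2}\oplus\cdots\oplus\g_2$ be the grading defined by a real geodesic of $\HdC$. Let $o$ be
a point of this geodesic, and $(a_s)$ the group of translations along it, so that $\Ad(a_s)=e^{js}$ on
$\g_j$. Let $N$ be the Heisenberg group with Lie algebra $\gn=\g_{-2}\oplus\g_{-1}$. Write the points
of $\HdC$ as $x=na_so$, with $n\in N$, and set $u=e^{-2s}$. Then $(n,u)$ are horospherical
coordinates. They are smooth on the closed ball minus a point, and $\Sph$ is given by $u=0$. Let
$(\alpha_1,\alpha_2,\alpha_3)$ be a left-invariant coframe on $N$ adapted to the grading, $\alpha_3$
being the contact form. Translating by $(na_s)^{-1}$, we see that at the point $(n,u)$, up to constant
factors,
\begin{equation}\label{eq:norms}
|\alpha_1|,|\alpha_2|\sim u^{1/2},\qquad |\alpha_3|,|du|\sim u,\qquad
|\Ad(n)E|\sim u^{j/2}\ \ (E\in\g_j),
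\end{equation}
and the volume form is $u^{-3}du\,dn$.

We give weight $1$ to $\alpha_1$ and $\alpha_2$, weight $2$ to $\alpha_3$, and weight $j$ to the
section $n\mapsto\Ad(n)E$, for $E\in\g_j$. A $\g$-valued form on $N\subset\Sph$ has \emph{weight at
least $w$} if it is a combination, with smooth coefficients, of monomials of total weight at least
$w$. This condition only involves the contact distribution and, at each point of $\Sph$, the
filtration of $\g$ which is invariant under the stabiliser of that point. It is thus $G$-invariant, and
makes sense on $M$. Every $2$-form has weight at least $0$.

\begin{lem}\label{lem:weight}
Let $\omega$ be a closed $\g$-valued $2$-form on $M$ with compact support. There is a $1$-form
$\theta$ with compact support such that $\omega-d\theta$ has weight at least $3$.
\end{lem}

\begin{proof}
We have $d(\Ad(n)E)=\Ad(n)[n^{-1}dn,E]$. Hence $d$ acts on monomials with constant coefficients as
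the differential $\partial$ of the Chevalley--Eilenberg complex $C^*(\gn,\g)$, which preserves the
weight. Differentiating a coefficient raises the weight by at least $1$. So $d$ preserves the
filtration by weights. On the associated graded bundles, it induces a bundle map given in each fibre by
$\partial$.

The cohomology $H^*(\gn,\g)$ is computed by Kostant's theorem \cite{Kos}. Let $\lambda$ be the highest
root of $\mathfrak{sl}(3,\C)$, which is also half the sum of the positive roots, and let $H$ be the
grading element, so that $\lambda(H)=2$. The weights occurring in $H^q(\gn,\g)$ are the numbers
$2-2(\tau\lambda)(H)$, where $\tau$ is an element of length $q$ of the Weyl group. For $q=0,1,2,3$
they are $-2,0,4,6$. Thus $H^2(\gn,\g)$ is concentrated in weight $4$. This is the familiar fact that
the Cartan curvature of a CR $3$-manifold has homogeneity $4$ (see \cite[Section 4.2]{CS}).

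Assume that $\omega$ has weight at least $w$, where $w\leq2$. Its part of weight $w$ is
$\partial$-closed, so it lies at each point in the image of $\partial$. Since $\partial$ has constant
rank, this part is induced by $d\theta_w$ for a smooth $1$-form $\theta_w$ of weight at least $w$,
with compact support. Then $\omega-d\theta_w$ has weight at least $w+1$. We conclude by applying this
for $w=0,1,2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:L2}]
Represent the class by a closed form $\omega$ which is smooth on $\overline X$. The cusp regions have
the homotopy type of a circle, so $\omega$ is exact on them. We may thus assume that $\omega$ has
compact support in $\overline X$. Choose a closed collar $M\times[0,1]\subset\overline X$, with
projection $r$ onto $M$. By Lemma \ref{lem:weight}, $\omega'=\omega|_M-d\theta$ has compact support and
weight at least $3$ for a suitable $\theta$. By the homotopy formula, $\omega-r^*\omega'$ is, on the
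collar, the differential of a form with compact support. Cutting off this primitive, we may assume that
$\omega=r^*\omega'$ near $M$. It remains to check that $r^*\omega'$ is $L^2$ near each point of $M$.

In the coordinates $(n,u)$, write $r(n,u)=n\nu$. Here $\nu\in N$ is a smooth function of $(n,u)$ and
$\nu=1+O(u)$. By \eqref{eq:norms}, any $1$-form which is smooth up to the boundary has norm
$O(u^{1/2})$. This applies to $r^*\alpha_1$ and $r^*\alpha_2$. The form $r^*\alpha_3-\alpha_3$ restricts
to zero on $\{u=0\}$, so it is the sum of a multiple of $du$ and of $u$ times a smooth form. Therefore
$|r^*\alpha_3|=O(u)$. Finally $\Ad(a_s^{-1})$ multiplies vectors of $\gn$ by at most $u^{-1}$, so
$a_s^{-1}\nu a_s$ is bounded. For $E\in\g_j$, the norm of $\Ad(n\nu)E$ at the point $na_so$ is that of
$$\Ad(a_s^{-1}\nu a_s)\,\Ad(a_s^{-1})E$$
at $o$, which is $O(u^{j/2})$. Since $\omega'$ has weight at least $3$, we obtain
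$|r^*\omega'|=O(u^{3/2})$. This is square integrable for the measure $u^{-3}du\,dn$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:definite}}

Let $\beta$ be a closed $2$-form with compact support in $X$. Let $\mathcal B$ be the closure in $L^2$
of the space of differentials of compactly supported $1$-forms. Write $\beta=h+b$, with
$b\in\mathcal B$ and $h$ orthogonal to $\mathcal B$. The form $h$ is weakly closed and coclosed, hence
smooth by elliptic regularity.

The pairing $Q$ is continuous on $L^2$. By Stokes' formula, we thus have
\begin{equation}\label{eq:orth}
Q(b,\omega)=0\quad\mbox{for every smooth closed $L^2$ form }\omega.
\end{equation}
Applying \eqref{eq:orth} to $\beta$ and to $h$, and then Proposition \ref{pr:harmonic}, we get
$$Q(\beta,\beta)=Q(h,h)=\|h\|^2\geq0.$$
If $Q(\beta,\beta)=0$, then $\beta=b$. By \eqref{eq:orth} and Proposition \ref{pr:L2}, the class of
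$\beta$ pairs to zero with all of $H^2(X;\g)$. By Poincar\'e duality, it vanishes in $H^2_c(X;\g)$.
\qed

\section{The Whitehead link, and the hypotheses}\label{s:whitehead}

Let us recover the main theorem of \cite{GW} from Theorem \ref{thm:component}. The Parker--Will
uniformisation \cite{PW} of the Whitehead link complement has group
$\Gamma=\la S,T\ra\simeq\Z_3*\Z_3$, where $S$ and $T$ are regular of order three. In the notation of
\cite{GW}, the two cusp groups are generated by the unipotent elements $ST^{-1}$ and $ST^{-1}S$, the
second being conjugate to $S^{-1}T^{-1}$. The four functions of Theorem \ref{thm:component} are then
$$z_1=\tr\,ST,\quad z_2=\tr\,S^{-1}T,\quad z_3=\tr\,S^{-1}T^{-1},\quad z_4=\tr\,ST^{-1}.$$
Near the holonomy $\rho$, the scheme $\Hom(\Gamma,\SL(3,\C))$ is the product of two conjugacy classes,
so it is smooth. The corresponding component $X_0$ of the character variety of $\Gamma$ is a double
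cover of $\C^4$ through $(z_1,z_2,z_3,z_4)$, with discriminant (see \cite{Law,GW})
$$\Delta=(z_1z_3-z_2z_4)^2-4(z_1^3+z_2^3+z_3^3+z_4^3)+18(z_1z_3+z_2z_4)-27.$$
The representation $\rho$ is irreducible, all the $z_i$ are equal to $3$ at $\rho$, and
$\Delta(3,3,3,3)=-135$. The cover is unramified at $[\rho]$, so the $z_i$ have independent
differentials. Therefore $X_0$ is a component of the $\SL(3,\C)$-character variety of the Whitehead
link group.

\begin{rem}
In this example $\Gamma$ is virtually free, so $H^2(\Gamma,\g)=0$ and only the elementary part of our
argument is needed. In general this space is large. If $\Gamma$ is torsion-free and Zariski dense, then
$H^0(X;\g)=0$ and the Euler characteristic gives $\dim H^2(X;\g)\geq8\chi(X)$.
\end{rem}

\begin{rem}\label{rem:conformal}
Theorem \ref{thm:main} fails for $\mathrm{SO}(4,1)$. Let $P$ be a compact oriented hyperbolic
$3$-manifold with connected totally geodesic boundary, containing in its interior a closed embedded
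two-sided totally geodesic surface. The group $\pi_1(P)\subset\mathrm{SO}(3,1)$ acts conformally on
$\Sph$ and uniformises the double of $P$. Bend one half of the double along the surface, and leave the
other half unchanged. The resulting representations do not factor through $\pi_1(P)$.
\end{rem}

\begin{rem}
We do not treat groups with cusps of higher rank, or geometrically infinite groups. We do not know
whether homotopy equivalence can be replaced by diffeomorphism in Theorem \ref{thm:finite}. Finally,
the smoothness hypothesis in Theorem \ref{thm:component} is there because the complexification of $Q$
has isotropic vectors, so that the proof of Theorem \ref{thm:main} applies only to real deformations.
\end{rem}

\end{document}
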